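\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\usepackage[utf8]{inputenc}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{rmq}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\x}{\mathbf x}

\title{The optimal rate of relaxation to equilibrium for kinetic models\\
\emph{via} a Hilbert-valued Cheeger inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an arbitrary target law in any dimension, we determine up to a universal factor the best $L^2$ relaxation time of a kinetic Markov process whose velocity has a normalised covariance. It is the inverse of the optimal constant in a Cheeger inequality for Hilbert-valued maps. The same holds for the lifts of a finite reversible chain. In dimensions one and two this constant is comparable to the usual Cheeger constant, so that bottlenecks are the only obstacle to acceleration. From dimension three on there are other obstacles. A symmetric chain with $n$ states and conductance $\Phi$ always has a lift which relaxes in time $O(\sqrt{\ln n}/\Phi)$, and this is sharp up to a factor $\ln\ln n$.
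\end{abstract}

\tableofcontents

\section{Introduction}

Kinetic processes are used in MCMC algorithms because a particle with a velocity may cross in time $R$ a region that a diffusion explores in time $R^2$. Diaconis, Holmes and Neal \cite{DHN} proved such a gain for the uniform law on a path. With this motivation, Monmarché \cite{Mon} gave explicit $L^2$ rates for the kinetic Fokker-Planck and telegraph processes in a non-convex potential, and asked which parameters make the convergence fastest. We consider this question with no restriction on the dynamics. Given a target law $\mu=e^{-U}dx$ and a bound on the speed, how fast can a kinetic process relax?

\bigskip

Earlier results fall into three groups. The first consists of hypocoercive estimates for particular processes \cite{Villani,DMS,ADNR}. If $\mu$ has Poincaré constant $m$ and $\nabla^2U\succeq-K$, Cao, Lu and Wang \cite{CLW} obtain for the kinetic Fokker-Planck process, with a suitable friction, a rate of order $m/(\sqrt m+\sqrt K)$. For convex $U$ this is $\sqrt m$, to be compared with $m$ for the reversible diffusion. See \cite{LuWang,FLL} for other processes and proofs, and \cite{Lu,MW} for the entropy. The second group consists of obstructions. Eberle and Lörler \cite{EL} show that no kinetic lift does better than $\sqrt m$, and it is classical that lifting does not remove a bottleneck \cite{CLP,RS,AST}. The third is the theorem of Chen, Lovász and Pak \cite{CLP}: the best \emph{total variation} mixing time among the lifts of a finite chain is given, up to a constant, by a multicommodity flow problem. This is the closest result to ours.

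\bigskip

Outside the convex case the known rates and the known obstructions can be arbitrarily far apart. The parameter of \cite{CLP} does not settle the matter, since it measures something else: on a bounded degree expander it is of order $\ln n$, whereas the relaxation time is bounded. To our knowledge the optimal $L^2$ relaxation time had not been identified, either in $\R^d$ or for finite chains. We identify it here, and then compare it with the classical constants.

\subsection*{The models}

Throughout, $c$ and $C$ are positive universal constants which may change from line to line, and $\mu(f)=\int fd\mu$. For a Hilbert-valued $f$ we write $\Var_\mu f=\frac12\iint|f(x)-f(y)|^2\mu(dx)\mu(dy)$.

In the first model, $\mu$ is any Borel probability measure on $\R^d$ other than a Dirac mass. A \emph{kinetic sampler} for $\mu$ is a Markov process $(Z_t)$ on an arbitrary space, with an invariant law $\hat\mu$ and a position map $\x$, such that in the stationary regime $X_t=\x(Z_t)$ has law $\mu$, has absolutely continuous paths, and satisfies
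\begin{equation}\label{speed}
\E\big[\dot X_t\dot X_t^T\,\big|\,X_t\big]\preceq I\qquad\text{for almost every }t.
\end{equation}
Some normalisation is needed, since time could otherwise be rescaled. This one holds with equality for the process
\[dX_t=Y_tdt,\qquad dY_t=-\nabla U(X_t)dt-\gamma Y_tdt+\sqrt{2\gamma}\,dB_t\]
with any friction $\gamma$. It also holds for the telegraph process, the zig-zag and bouncy particle samplers, randomised Hamiltonian Monte Carlo and higher order Langevin dynamics, in their usual scalings. It is the normalisation of \cite{EL}, with an inequality in place of an equality (see Remark~\ref{rmqLift}).

The Poincaré constant $m$ and the Cheeger constant $h$ are the largest numbers such that
\[m\Var_\mu u\le\mu(|\nabla u|^2),\qquad h\inf_{a\in\R}\mu(|u-a|)\le\mu(|\nabla u|)\]
for all bounded $C^1$ functions $u$ with bounded gradient. Cheeger's inequality reads $h^2\le4m$.

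\bigskip

In the second model, $M$ is an irreducible transition matrix on a set $V$ of $n\ge2$ points, reversible with respect to $\pi$, with $M(x,x)\ge1/2$. Let $Q(x,y)=\pi(x)M(x,y)$. A \emph{lift} of $M$, in the sense of \cite{CLP}, is a finite Markov chain $(Z_t)$ with an invariant law $\hat\mu$ and a map $\x$ to $V$, such that in the stationary regime $(\x(Z_0),\x(Z_1))$ has law $Q$. We denote by $\lambda$ the spectral gap of $M$ and by $\Phi=\min_{0<\pi(A)\le1/2}Q(A\times A^c)/\pi(A)$ its conductance, so that $\Phi^2\le2\lambda$.

In both models $P_t$ is the semi-group of $Z$, and $\|P_t-\hat\mu\|$ is the operator norm on $L^2(\hat\mu)$. The \emph{relaxation time} is $\inf\{t:\|P_t-\hat\mu\|\le1/e\}$. We call $\tau$ its infimum over all kinetic samplers for $\mu$, or over all lifts of $M$.

\subsection*{Main result}

Let $G$ be a bounded continuous field of non-negative symmetric matrices on $\R^d$. Let $d_G(x,y)$ be the infimum of $\int\sqrt{\dot\omega\cdot G(\omega)\dot\omega}$ over absolutely continuous paths $\omega$ from $x$ to $y$. A pair $(f,G)$ is \emph{admissible} if $f$ is a bounded map from $\R^d$ to a separable Hilbert space and
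\[|f(x)-f(y)|^2\le d_G(x,y)\qquad\text{for all }x,y.\]
Such an $f$ is continuous. In the second model, $(f,\delta)$ is admissible if $\delta$ is a pseudo-metric on $V$ and $|f(x)-f(y)|^2\le\delta(x,y)$. We set
\[\sigma(\mu)=\inf_{(f,G)}\frac{\mu(\sqrt{\tr G})}{\Var_\mu f},\qquad\qquad\sigma(M)=\inf_{(f,\delta)}\frac{Q(\delta)}{\Var_\pi f},\]
the infima being over admissible pairs with positive variance.

\begin{thm}\label{thmMain}
In both models the following holds.
\begin{itemize}
\item[(i)] Every kinetic sampler, or lift, satisfies $\|P_t-\hat\mu\|\ge1-\sigma t/2$ for all $t$.
\item[(ii)] If $\sigma>0$, there is one which satisfies $\|P_t-\hat\mu\|\le2e^{-c\sigma t}$ for all $t$.
\end{itemize}
In particular
\[\frac1\sigma\le\tau\le\frac C\sigma .\]
\end{thm}

The next two theorems compare $\sigma$ with the classical constants.

\begin{thm}\label{thmCont}
One always has $\sigma(\mu)\le2h\le4\sqrt m$. Moreover:
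\begin{itemize}
\item[(a)] If $d\le2$, then $\sigma(\mu)\ge ch$.
\item[(b)] If $\mu$ is a mixture of $N\ge2$ laws $e^{-U_i}dx$, with $U_i$ smooth and $\nabla^2U_i\succeq\rho I$, $\rho>0$, then in any dimension $\sigma(\mu)\ge c\min(h,\sqrt\rho)/\ln N$.
\item[(c)] Let $\mu_0=e^{-U_0}dx$, with $U_0$ smooth and $\nabla^2U_0\succeq-KI$, $K\ge0$, have Poincaré constant $m_0>0$. If $\mu\propto e^{-W}\mu_0$ with $W$ bounded and measurable, then
\[\sigma(\mu)\ge e^{-(\sup W-\inf W)}\frac{m_0}{\sqrt K+\sqrt{2m_0}}.\]
\item[(d)] For every $d\ge3$ and $\eta>0$ there is a law with a smooth positive density on $\R^d$ such that $h\ge c\sqrt m>0$ and $\sigma(\mu)\le\eta h$.
\end{itemize}
\end{thm}

\begin{thm}\label{thmChain}
One always has $2\lambda\le\sigma(M)\le4\Phi$. Moreover:
\begin{itemize}
\item[(a)] If $\pi$ is uniform, then $\sigma(M)\ge c\,\Phi/\sqrt{\ln n}$.
\item[(b)] If $M$ has non-negative Ollivier curvature and $M_{\min}$ is its smallest positive entry, then $\sigma(M)\ge c\sqrt{\lambda M_{\min}}$.
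\item[(c)] For infinitely many $n$ there is a chain with uniform $\pi$ such that
\[\Phi\ge c\sqrt\lambda,\qquad\sigma(M)\le C\lambda,\qquad\sigma(M)\le C\,\Phi\,\frac{\ln\ln n}{\sqrt{\ln n}}.\]
\end{itemize}
\end{thm}

\begin{rmq}
\begin{itemize}
\item The square-root acceleration is available exactly when $\sigma$ is of order $\sqrt m$. In the plane this means that $h$ is of order $\sqrt m$. In dimension three that condition is no longer sufficient. By Theorem~\ref{thmCont}(c), the acceleration survives any bounded perturbation of a convex potential, however rough.
\item Theorem~\ref{thmChain}(b) extends the acceleration of \cite{DHN} to all non-negatively curved chains with $M_{\min}$ bounded below. For the chains of Theorem~\ref{thmChain}(c) the conductance would allow the full square-root gain, and yet no lift beats the reversible chain by more than a constant factor.
\item The number $\sigma(M)$ is the value of a semidefinite program. It is a weak form of the sparsest cut relaxation of Arora, Rao and Vazirani \cite{ARV}; see \cite{LM} for such forms.
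\item Theorem~\ref{thmMain}(ii) is an existence result. The auxiliary variable of the sampler is a path, whose law is found by duality, and we make no claim about the cost of simulating it. In dimension one an explicit telegraph process is optimal (Remark~\ref{rmq1D}).
\end{itemize}
\end{rmq}

\begin{proof}[Proof of Theorem~\ref{thmMain}(i)]
Let $(f,G)$ be admissible. Applying the operator norm to each coordinate of $f-\mu(f)$ gives, in the stationary regime,
\[2\big(1-\|P_t-\hat\mu\|\big)\Var_\mu f\le\E|f(X_0)-f(X_t)|^2\le\int_0^t\E\sqrt{\dot X_s\cdot G(X_s)\dot X_s}\,ds .\]
By \eqref{speed} and the conditional Jensen inequality, the right-hand side is at most $t\mu(\sqrt{\tr G})$. For a lift, the triangle inequality bounds $\E\,\delta(X_0,X_t)$ by $tQ(\delta)$ in the same way. It remains to take the infimum over admissible pairs.
\end{proof}

Section~\ref{secOpt} proves Theorem~\ref{thmMain}(ii) for the two models. Section~\ref{secSigma} proves Theorems~\ref{thmCont} and~\ref{thmChain}. The proofs of the technical lemmas are in the appendix.

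\section{Optimal dynamics}\label{secOpt}

The plan is the same for both models. By duality we find a measure on paths of fixed duration which respects the constraints and whose endpoint law has a spectral gap of order one. The particle shuttles along such a path, and draws a new one at random times. Lifting through paths comes from \cite{CLP}. The measures we obtain are expander flows in the sense of \cite{ARV} and, in $\R^d$, are close to the generalised incompressible flows of Brenier \cite{Brenier}.

We begin with three lemmas used in both cases. The first point of Lemma~\ref{lemMinty} is Minty's theorem \cite{Minty}.

\begin{lem}\label{lemMinty}
Let $(E,\delta)$ be a pseudo-metric space and $\mathcal H$ a Hilbert space.
\begin{itemize}
\item[(i)] A map $f$ from $A\subset E$ to $\mathcal H$ with $|f(x)-f(y)|^2\le\delta(x,y)$ extends to $E$ with the same property. The extension can be taken with values in any closed ball containing $f(A)$.
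\item[(ii)] Let $p\ge0$, and let $f:E\to\mathcal H$ satisfy $|f(x)-f(y)|^2\le p(x)+p(y)+\delta(x,y)$. Then there is $\tilde f:E\to\mathcal H$ with $|\tilde f(x)-\tilde f(y)|^2\le\delta(x,y)$ and $|\tilde f-f|^2\le p$.
\end{itemize}
\end{lem}

\begin{lem}\label{lemMinimax}
Let $\mathcal C$ be a convex set, and $\mathcal L$ a convex family of real affine functions on $\mathcal C$, each with a non-negative supremum. For all $\Lambda_1,\dots,\Lambda_j\in\mathcal L$ and $\eta>0$ there is $\nu\in\mathcal C$ with $\Lambda_i(\nu)>-\eta$ for $i\le j$.
\end{lem}

The third lemma gives the hypocoercive decay. Let $(\Theta_t)$ be a measure-preserving flow, in continuous or discrete time, on a standard probability space $(\mathcal Z,\hat\mu)$ with a position map $\x$. To \emph{refresh} a state $z$ is to replace it by a sample of $\hat\mu$ conditioned on $\{\x=\x(z)\}$. Given $T>0$, the \emph{refreshed process} follows the flow and is refreshed at rate $1/T$. In discrete time $T$ is an even integer, and each step is followed by a refreshment with probability $1/T$. This process leaves $\hat\mu$ invariant.

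\begin{lem}\label{lemRefresh}
Let $\xi_t=\x\circ\Theta_t$, a random variable on $(\mathcal Z,\hat\mu)$, and let $\kappa\in(0,1]$. Assume that for all $t\in[\frac32T,\frac52T]$:
\begin{itemize}
\item the law of $(\xi_0,\xi_t)$ is symmetric, and is at least $\frac14$ times the law of $(\xi_0,\xi_0)$;
\item $\E|f(\xi_0)-f(\xi_t)|^2\ge\kappa\Var f(\xi_0)$ for every square integrable real $f$.
\end{itemize}
Then the refreshed process satisfies $\|P_t-\hat\mu\|\le2e^{-c\kappa t/T}$ for all $t$.
\end{lem}

\begin{proof}
We work on centred functions. Let $S_tF=F\circ\Theta_t$, and let $\Pi$ be the conditional expectation given $\x$. For $t\in[\frac32T,\frac52T]$, the operator $\Pi S_t\Pi$ is self-adjoint and bounded below by $\frac14-\frac34$ by the first assumption. It is bounded above by $1-\kappa/2$ by the second. Hence its norm is at most $1-\kappa/2$.

Conditioning on the refreshment times $t_1<t_2<\cdots$ writes $P_{3T}$ as an average of the contractions $S_{t_1}\Pi S_{t_2-t_1}\Pi\cdots$. With probability at least a universal $c_0>0$, there are exactly two refreshments up to time $3T$ and $t_2-t_1\in[\frac32T,\frac52T]$. Therefore $\|P_{3T}-\hat\mu\|\le1-c_0\kappa/2$, and the semi-group property concludes.
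\end{proof}

\subsection{Kinetic samplers}

Assume $\sigma=\sigma(\mu)>0$. Let $\Omega=C([0,1],\R^d)$. For $\omega\in\Omega$ and a bounded continuous field $g$ of non-negative symmetric matrices, put
\[o_\omega=\frac14\delta_{\omega_0}+\frac14\delta_{\omega_1}+\frac12\int_0^1\delta_{\omega_s}ds,\qquad A_g(\omega)=\int_0^1\dot\omega_s\cdot g(\omega_s)\dot\omega_s\,ds,\]
with $A_g=+\infty$ outside $H^1$.

The next lemma is the main step. It turns an obstruction to the existence of our path measure into an admissible pair. The difficulty is that the obstruction only concerns paths of duration one, whereas admissibility concerns all paths. (For ordinary multicommodity flows, a way of discarding long paths is given in \cite{KS}.)

\begin{lem}\label{lemKey}
Let $f:\R^d\to\R^j$, $p:\R^d\to\R$ and $g$ be bounded and continuous. Assume that for every Lipschitz $\omega\in\Omega$,
\begin{equation}\label{dual}
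|f(\omega_0)-f(\omega_1)|^2\le o_\omega(p)+A_g(\omega).
\end{equation}
Then $\Var_\mu f\le5\mu(p)+1600\,\sigma^{-2}\mu(\tr g)$.
\end{lem}

\begin{proof}
Constant paths show that $p\ge0$. We may add $\eta>0$ to $p$ and $\eta I$ to $g$, and let $\eta\to0$ at the end. We may also assume $\mu(f)=0$. Set
\[r=p+|f|^2,\qquad G=rg .\]

Take a path $\omega$ from $x$ to $y$ with $G$-length $L$. Since $r$ and $g$ are bounded above and below, it has a Lipschitz parametrisation on some interval $[0,\zeta]$ for which $\dot\omega\cdot g(\omega)\dot\omega=r(\omega)$. Then
\[L=\int_0^\zeta r(\omega_t)dt=\int_0^\zeta\dot\omega_t\cdot g(\omega_t)\dot\omega_t\,dt .\]
Let $s\le\min(1,\zeta)$ and $z=\omega_s$. Apply \eqref{dual} to the path which follows $\omega$ until time $s$ and then stays at $z$. This gives
\begin{equation}\label{star}
|f(x)-f(z)|^2\le\tfrac14p(x)+\tfrac34p(z)+\tfrac32L .
\end{equation}
If $\zeta\le1$ we take $z=y$. If $\zeta>1$, there is $s\in[0,1]$ with $r(z)\le L$, and then
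\[|f(x)|^2\le2|f(x)-f(z)|^2+2|f(z)|^2\le\tfrac12p(x)+3L+2r(z)\le\tfrac12p(x)+5L .\]
The reversed path gives the same bound at $y$. In both cases we obtain
\begin{equation}\label{allpaths}
|f(x)-f(y)|^2\le p(x)+p(y)+20L .
\end{equation}

We may replace $L$ by $d_G(x,y)$ in \eqref{allpaths}. By Lemma~\ref{lemMinty}(ii) there is $\tilde f$ such that $(\tilde f,400G)$ is admissible and $|\tilde f-f|^2\le p$. The definition of $\sigma$ yields
\[\Var_\mu f\le2\mu(p)+2\Var_\mu\tilde f\le2\mu(p)+\frac{40}\sigma\mu\big(\sqrt{r\tr g}\big)\le2\mu(p)+\frac12\mu(r)+\frac{800}{\sigma^2}\mu(\tr g).\]
Since $\mu(r)=\mu(p)+\Var_\mu f$, the lemma follows.
\end{proof}

\begin{lem}\label{lemFlow}
There is a probability measure $\nu$ on $\Omega$, carried by $H^1$, such that
\begin{align}
\int o_\omega\,\nu(d\omega)&=\mu,\label{n1}\\
\int A_g\,d\nu&\le320\,\sigma^{-2}\mu(\tr g)&&\text{for all compactly supported }g,\label{n2}\\
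\int|f(\omega_0)-f(\omega_1)|^2\nu(d\omega)&\ge\tfrac15\Var_\mu f&&\text{for all }f\in L^2(\mu).\label{n3}
\end{align}
\end{lem}

\begin{proof}
Let $\mathcal C$ be the set of finitely supported probability measures on Lipschitz paths. For bounded continuous $f,p,g$, with $f$ valued in some $\R^j$, define on $\mathcal C$
\[\Lambda_{f,p,g}(\nu)=\int\Big(|f(\omega_0)-f(\omega_1)|^2-o_\omega(p)-A_g(\omega)\Big)\nu(d\omega)-\frac15\Var_\mu f+\mu(p)+\frac{320}{\sigma^2}\mu(\tr g).\]
This family is convex: the combination of $\Lambda_{f,p,g}$ and $\Lambda_{f',p',g'}$ with weights $\alpha,1-\alpha$ corresponds to the map $(\sqrt\alpha f,\sqrt{1-\alpha}f')$ and to the same combinations of $p,p'$ and of $g,g'$.

Let $S$ be the supremum of the integrand over Lipschitz paths. It is finite, and $(f,p+S,g)$ satisfies \eqref{dual}. Lemma~\ref{lemKey} then says precisely that $\sup_{\mathcal C}\Lambda_{f,p,g}\ge0$. By Lemma~\ref{lemMinimax}, any finite number of the conditions $\Lambda_{f,p,g}(\nu)\ge0$ can be met with an arbitrarily small error. The triples $(0,\pm p,0)$, $(0,0,g)$ and $(f,0,0)$ correspond to \eqref{n1}, \eqref{n2} and \eqref{n3}. The passage to the limit is in the appendix.
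\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}(ii) for kinetic samplers]
Let $\nu_0$ be the law of the constant path at a $\mu$-distributed point. Let $\phi$ be the even $4$-periodic function equal to $0$ on $[0,\frac12]$, to $s-\frac12$ on $[\frac12,\frac32]$ and to $1$ on $[\frac32,2]$. With $T=13/\sigma$, set
\[\mathcal Z=\Omega\times\R/4\mathbb Z,\quad\hat\mu=\frac{\nu+\nu_0}2\otimes\frac{ds}4,\quad\x(\omega,s)=\omega_{\phi(s)},\quad\Theta_t(\omega,s)=(\omega,s+t/T).\]
Thus the particle waits at $\omega_0$, travels along $\omega$, waits at $\omega_1$ and travels back. By \eqref{n1}, $\x$ has law $\mu$.

Refreshments do not move the particle. So the position of the refreshed process is absolutely continuous, with velocity $v(Z_t)$, where $v(\omega,s)=T^{-1}\phi'(s)\dot\omega_{\phi(s)}$. By \eqref{n2},
\[\hat\mu\big(v\cdot g(\x)v\big)=\frac1{4T^2}\int A_gd\nu\le\frac12\mu(\tr g).\]
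Taking $g=\varphi\,ee^T$, with $\varphi\ge0$ in $C_c(\R^d)$ and $e\in\R^d$, shows that the conditional second moment in \eqref{speed} is at most $I/2$.

We check the assumptions of Lemma~\ref{lemRefresh}. The law of $(\xi_0,\xi_t)$ is symmetric because $\phi$ is even, and the part $\nu_0/2$ gives the required mass on the diagonal. For $t/T\in[\frac32,\frac52]$, the set of $s$ such that $\{\phi(s),\phi(s+t/T)\}=\{0,1\}$ has probability at least $\frac14$. By \eqref{n3}, the second assumption holds with $\kappa=\frac12\cdot\frac14\cdot\frac15$.
\end{proof}

\begin{rmq}\label{rmqLift}
In this sampler the mean velocity given the position is zero. If $\mu$ has a positive continuous density $\varrho$, one can also have equality in \eqref{speed}, as in \cite{EL}. The missing covariance $B(x)$ lies between $I/2$ and $I$. Writing the Gaussian law $\mathcal N(0,B(x))$ in polar coordinates gives $B(x)=\int_{S^{d-1}}b(x,\theta)\theta\theta^Td\theta$, with $b$ even in $\theta$ and bounded above and below. In each unit cube, replace some of the particles of $\nu_0$ by particles of density $J^2/(b\varrho)$ which move in direction $\theta$ at speed $b\varrho/J$ and turn back at the boundary. Their flux $J$ is constant in the cube, so the measure is preserved, and they contribute exactly $B$. For small $J$, at least half of the particles of $\nu_0$ remain at rest at each point, and Lemma~\ref{lemRefresh} still applies.
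\end{rmq}

\subsection{Lifted Markov chains}

We follow the same steps. Let $\sigma=\sigma(M)$. The first assertion of Theorem~\ref{thmChain}, proved below independently, gives $0<\sigma\le2$. Fix an even integer $T\in[160/\sigma,164/\sigma]$.

Now $\Omega$ is the finite set of sequences $(\omega_0,\dots,\omega_T)$ with $Q(\omega_i,\omega_{i+1})>0$. For $s\in\mathbb Z/4T\mathbb Z$ let $\x(\omega,s)=\omega_{T\phi(s/T)}$. Let $o_\omega$ be the law of $(\x(\omega,s),\x(\omega,s+1))$ for uniform $s$. It is symmetric. For a symmetric function $\ell$ on $V^2$, with $p(x)=\ell(x,x)$,
\[o_\omega(\ell)=\frac14p(\omega_0)+\frac14p(\omega_T)+\frac1{2T}\sum_{i<T}\ell(\omega_i,\omega_{i+1}).\]

\begin{lem}\label{lemKeyD}
If $\ell\ge0$ is symmetric and $|f(\omega_0)-f(\omega_T)|^2\le o_\omega(\ell)$ on $\Omega$, then $\Var_\pi f\le11\,Q(\ell)$.
\end{lem}

\begin{proof}
Assume $\pi(f)=0$ and let $r=p+|f|^2$. Give each edge $\{x,y\}$ of the chain the length $(\ell(x,y)+r(x)+r(y))/T$, and call $\delta$ the shortest path pseudo-metric.

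Consider a path from $x$ to $y$ with $\zeta$ steps and length $L$. If $z$ is its position after $s\le\min(T,\zeta)$ steps, we follow it up to $z$ and then hold. This gives \eqref{star}. If $\zeta>T$, one of the first $T$ points satisfies $r(z)\le L$. Hence \eqref{allpaths} holds as before, and Lemma~\ref{lemMinty}(ii) gives
\[\Var_\pi f\le2\pi(p)+\frac{40}\sigma Q(\delta)\le2\pi(p)+\frac14\big(Q(\ell)+2\pi(p)+2\Var_\pi f\big).\]
Since $M(x,x)\ge1/2$, we have $\pi(p)\le2Q(\ell)$, which concludes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}(ii) for lifts]
On the compact set of sub-probability measures on $\Omega$, consider for symmetric $\ell\ge0$ the functions
\[\Lambda_{f,\ell}(\nu)=\int\Big(|f(\omega_0)-f(\omega_T)|^2-o_\omega(\ell)\Big)\nu(d\omega)-\frac1{11}\Var_\pi f+Q(\ell).\]
They form a convex family. Let $S$ be the positive part of the maximum of the integrand. Lemma~\ref{lemKeyD}, applied to $(f,\ell+S)$, shows that $\max\Lambda_{f,\ell}\ge0$. By Lemma~\ref{lemMinimax} and compactness, some $\nu$ makes all of them non-negative, that is
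\[\int o_\omega\,\nu(d\omega)\le Q,\qquad\int|f(\omega_0)-f(\omega_T)|^2\nu(d\omega)\ge\frac1{11}\Var_\pi f\quad\text{for all }f.\]

Let $Q'=Q-\frac12\int o_\omega\nu(d\omega)$, which is symmetric and at least $Q/2$. The lift has two kinds of states. The state $(\omega,s)$ has mass $\nu(\omega)/(8T)$, and $\Theta_1$ sends it to $(\omega,s+1)$. The state $(x,y)\in V^2$ has mass $Q'(x,y)$ and position $x$, and $\Theta_1$ sends it to $(y,x)$. Then $\Theta_1$ preserves the masses and $(\xi_0,\xi_1)$ has law $Q$, so the refreshed process is a lift of $M$.

The law of $(\xi_0,\xi_t)$ is symmetric, and the fixed state $(x,x)$ has mass at least $\pi(x)/4$. The second assumption of Lemma~\ref{lemRefresh} holds as in the continuous case, with $\kappa=\frac12\cdot\frac14\cdot\frac1{11}$.
\end{proof}

\section{Study of the constant $\sigma$}\label{secSigma}

\subsection{Targets in $\R^d$}

For a bounded $C^1$ function $u$ with bounded gradient, take $G=\nabla u\nabla u^T$ and $f(x)=\mathbf 1_{(\inf u,\,u(x)]}\in L^2(\R)$. Then $|f(x)-f(y)|^2=|u(x)-u(y)|\le d_G(x,y)$, and $\Var_\mu f\ge\frac12\inf_a\mu(|u-a|)$. This proves $\sigma\le2h$.

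For the lower bounds, fix an admissible pair and let $\mathcal I=\mu(\sqrt{\tr G})$. In (a) and (b) we may assume $h>0$. We use two facts. The first is
\begin{equation}\label{meandist}
2\Var_\mu f\le\iint d_G\,d\mu\,d\mu .
\end{equation}
The second is that every real function $u$ which is $1$-Lipschitz for $d_G$ satisfies
\begin{equation}\label{scalar}
\iint|u(x)-u(y)|\,\mu(dx)\mu(dy)\le\frac{2\mathcal I}h .
\end{equation}
Indeed, $|\nabla u|\le\sqrt{\tr G}$ Lebesgue-almost everywhere and $G$ is bounded and continuous, so \eqref{scalar} follows from the definition of $h$ by truncating and mollifying $u$.

The next lemma is a Riemannian form of a theorem of Rabinovich \cite{Rab}, which rests on \cite{KPR}.

\begin{lem}\label{lemPlane}
Let $d\le2$ and let $G$ be uniformly positive definite. For any finite family of points $x_i$ and weights $w_i\ge0$, there is a real function $u$ on $\R^d$, $1$-Lipschitz for $d_G$, with
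\[\sum_{i,j}w_iw_j\,d_G(x_i,x_j)\le C\sum_{i,j}w_iw_j\,|u(x_i)-u(x_j)|.\]
\end{lem}

The following one adapts Ledoux's proof of Buser's inequality \cite{Ledoux} to distances. See \cite{LN} for a related use of the heat kernel in routing.

\begin{lem}\label{lemHeat}
Let $\mu=e^{-U}dx$ with $U$ smooth and $\nabla^2U\succeq\rho I$, $\rho\in\R$. Let $(Y_t)$ be the stationary diffusion with generator $\Delta-\nabla U\cdot\nabla$, and let $c_s=\rho/(e^{2\rho s}-1)$, read as $1/(2s)$ if $\rho=0$. Then
\[\E\,d_G(Y_0,Y_t)\le\mu(\sqrt{\tr G})\int_0^t\sqrt{c_s}\,ds .\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thmCont}(a), (b), (c)]
(a) We may add a small multiple of $I$ to $G$. Partition a compact set $\mathcal K$ into finitely many Borel sets $A_i$ of $d_G$-diameter at most $\eta$. Apply Lemma~\ref{lemPlane} with $x_i\in A_i$ and $w_i=\mu(A_i)$. With \eqref{scalar}, this gives $\iint_{\mathcal K^2}d_G\,d\mu d\mu\le C(\mathcal I/h+\eta)$. Let $\eta\to0$, let $\mathcal K$ increase to $\R^d$, and use \eqref{meandist}.

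(b) Write $\mu=\sum w_i\mu_i$. For $\rho>0$ one has $\int_0^\infty\sqrt{c_s}ds=\pi/(2\sqrt\rho)\le2/\sqrt\rho$. Letting $t\to\infty$ in Lemma~\ref{lemHeat} gives
\[\iint d_G\,d\mu_id\mu_i\le\frac2{\sqrt\rho}\,\mu_i(\sqrt{\tr G}).\]
So there are points $z_i$ such that $a:=\sum_iw_i\,\mu_i(d_G(z_i,\cdot))\le2\mathcal I/\sqrt\rho$.

By Bourgain's theorem \cite{Bourgain,LLR}, any $N$-point pseudo-metric space $(E,\delta)$ carries a random $1$-Lipschitz real function $u$ with $\E|u(z)-u(z')|\ge\delta(z,z')/(C\ln N)$ for all $z,z'$. Apply it to the points $z_i$, fix a realisation which does at least as well as the mean in the weighted sum below, and extend it to a $1$-Lipschitz function on $(\R^d,d_G)$. By \eqref{meandist} and \eqref{scalar},
\begin{align*}
2\Var_\mu f&\le2a+\sum_{i,j}w_iw_jd_G(z_i,z_j)\le2a+C\ln N\sum_{i,j}w_iw_j|u(z_i)-u(z_j)|\\
&\le2a+C\ln N\Big(\frac{2\mathcal I}h+2a\Big).
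\end{align*}

(c) First let $W=0$. With $\rho=-K$ we have $c_s\le K+1/(2s)$. For $t=1/m_0$, the spectral gap and Lemma~\ref{lemHeat} give
\[\Var_{\mu_0}f\le2(1-e^{-1})\Var_{\mu_0}f\le\E|f(Y_0)-f(Y_t)|^2\le\frac{\sqrt K+\sqrt{2m_0}}{m_0}\,\mu_0(\sqrt{\tr G}).\]
In general, $\Var_\mu f\le\sup(d\mu/d\mu_0)\Var_{\mu_0}f$ and $\mathcal I\ge\inf(d\mu/d\mu_0)\,\mu_0(\sqrt{\tr G})$.
\end{proof}

\begin{rmq}\label{rmq1D}
Let $d=1$, and let $\mu$ have a positive continuous density $\varrho$, distribution function $F$, and $h>0$. Then $\varrho\ge h\min(F,1-F)$ (see \cite{BH}). Consider the process with velocity
\[\dot X=Y\,\frac{hF(X)(1-F(X))}{\varrho(X)},\]
where $Y=\pm1$ flips at rate $h\big(1+(Y(2F(X)-1))_+\big)$. Its speed is at most one. In the variable $\ln(F/(1-F))$ it is the telegraph process of \cite{Mon} for the logistic law, with time multiplied by $h$. That single process has a finite relaxation time by \cite{ADNR}. So our process relaxes in time $C/h$, which is optimal. Position-dependent speeds of this kind were studied in \cite{VR}.
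\end{rmq}

\subsection{Finite chains}

For an admissible pair, $2\lambda\Var_\pi f\le\sum Q(x,y)|f(x)-f(y)|^2\le Q(\delta)$. The choice $f=\mathbf 1_A$, $\delta(x,y)=|f(x)-f(y)|$ gives $\sigma\le4\Phi\le2$.

\begin{proof}[Proof of Theorem~\ref{thmChain}(a), (b)]
(a) We use the expander flow theorem of \cite{ARV} (see \cite{AHK} for graphs with capacities). Suppose that in a graph on $n$ vertices the edges leaving each set $A$ with $|A|\le n/2$ have total capacity at least $\alpha|A|$. Then one can route simultaneously, within the capacities, symmetric demands $\Delta(x,y)$ with
\[\sum_y\Delta(x,y)\le\beta,\qquad\Delta(A\times A^c)\ge c\beta|A|\ \text{ for }|A|\le n/2,\qquad\text{where }\beta\ge\frac{c\,\alpha}{\sqrt{\ln n}}.\]
Take the capacities $Q$ and $\alpha=\Phi/n$. The routing and the triangle inequality give $Q(\delta)\ge\Delta(\delta)$. Cheeger's inequality for the matrix $\Delta/\beta$, completed on the diagonal, gives
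\[\Delta(\delta)\ge\sum_{x,y}\Delta(x,y)|f(x)-f(y)|^2\ge c\beta n\Var_\pi f .\]

(b) Non-negative curvature means that $W_1(M(x,\cdot),M(y,\cdot))\le1$ for neighbours $x,y$, the Wasserstein distance being taken for the graph distance. Münch and Salez \cite{MS} prove that such a lazy chain satisfies, for neighbours $x,y$,
\[\sum_z|M^s(x,z)-M^s(y,z)|\le\frac C{\sqrt{(s+1)M_{\min}}}.\]
Let $(Y_t)$ be the stationary chain and $u_z=\delta(z,\cdot)$. By reversibility,
\begin{align*}
\E\,\delta(Y_0,Y_t)&=\sum_{s<t}\sum_z\pi(z)\,M^s(M-I)u_z(z)\\
&=-\frac12\sum_{s<t}\sum_{x,y,z}Q(x,y)\big(M^s(x,z)-M^s(y,z)\big)\big(u_z(x)-u_z(y)\big)\le C\sqrt{\frac t{M_{\min}}}\,Q(\delta).
\end{align*}
For $t=\lceil1/\lambda\rceil$ the left-hand side is at least $2(1-e^{-1})\Var_\pi f$.
\end{proof}

\subsection{Targets which cannot be accelerated}

We start from a discrete torus of large dimension, on which straight lines give a ballistic motion, and keep a few edges at random. The cuts survive, but no remaining path from a typical vertex goes much further than a random walk. Random sampling of geometric graphs and random sparsification are classical in the construction of integrality gaps \cite{FS,CMM}. The subadditivity argument in the first step is that of \cite{KKO}.

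\begin{lem}\label{lemGraph}
For every large integer $q$, with $k=q^4$, there is a graph $(V,\mathcal E)$ with $n$ vertices, $\ln n\le Cq^2\ln^2q$, $n\ge q^{q^2}$, such that:
\begin{itemize}
\item all degrees lie in $[k/2,2k]$;
\item at least $k|A|/(4q)$ edges leave each set $A$ with $|A|\le n/2$;
\item some map $f$ from $V$ to the unit ball of a Euclidean space has variance at least $1/2$ under the uniform law $\pi$, and satisfies $|f(x)-f(y)|^2\le120\,q^{-2}\dist(x,y)$ for the graph distance.
\end{itemize}
\end{lem}

\begin{proof}
Let $D=q^2\lceil\log_2q\rceil$ and $V=(\mathbb Z/q\mathbb Z)^D$. Let $v$ have independent coordinates equal to $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$, and let $B(x,y)=\mathbb P(x+v=y)\le2^{-D}$. Each pair $\{x,y\}$ of distinct points is an edge with probability $kB(x,y)$, independently of the others.

\emph{Cuts.} Let $|A|\le n/2$, and let $\Psi(j)=\mathbb P(x\in A,\ x+jv\notin A)$ with $x$ uniform. A union bound gives $\Psi(j)\le j\Psi(1)$. Consider the Markov operator which moves $x$ to $x+jv$, with $j$ uniform in $\{0,\dots,q-1\}$. Its eigenvalue on the character of frequency $\theta\ne0$ is $\mathbb P(\theta\cdot v=0\bmod q)$. This is at most $1/2$, as one sees by conditioning on all coordinates of $v$ except one for which $\theta_i\ne0$. Hence the average of $\Psi(j)$ is at least $\frac12\pi(A)(1-\pi(A))$, and $\Psi(1)\ge\pi(A)/(2q)$.

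The expected number of edges leaving $A$ is therefore at least $k|A|/(2q)$. By Chernoff's bound, the number is below $k|A|/(4q)$ with probability at most $e^{-q^3|A|/16}$. There are at most $n^s$ sets of size $s$, and $\ln n=o(q^3)$. So the second property holds with probability tending to one. The same is true of the first, by Chernoff's bound again.

\emph{Paths.} Let $f_0(x)=D^{-1/2}(e^{2\mathrm i\pi x_l/q})_{l\le D}$. It is centred and has norm one. If $y$ is obtained from $x$ by $j$ steps of $B$, then $D|f_0(y)-f_0(x)|^2$ is a sum of $D$ independent variables in $[0,4]$, each with mean at most $20j/q^2$. A sum of independent $[0,1]$-valued variables exceeds any level $R$ which is at least six times its mean with probability at most $2^{-R}$. Thus
\[\mathbb P\big(|f_0(y)-f_0(x)|^2\ge120j/q^2\big)\le2^{-30Dj/q^2}\le q^{-30j}.\]
Call $x$ \emph{bad} if, for some $j\ge1$, a self-avoiding path of $j$ edges joins it to a point $y$ with $|f_0(y)-f_0(x)|^2\ge120j/q^2$. The expected number of such paths from $x$ is at most $\sum_{j\ge1}k^jq^{-30j}\le2q^{-26}$. So, with probability at least $1/2$, the proportion of bad points is at most $4q^{-26}$.

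Fix a graph with all these properties. On the points which are not bad, $f_0$ satisfies the required inequality. Extend it to $V$ by Lemma~\ref{lemMinty}(i), with values in the unit ball. The extension $f$ differs from $f_0$ only on bad points, so $\Var_\pi f\ge1/2$ for large $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmChain}(c)]
Let $M(x,y)=1/(4k)$ on the edges of this graph, with the remaining mass on the diagonal. Lemma~\ref{lemGraph} gives $\Phi\ge1/(16q)$ and $\sigma\le120/q^2$. Since $\Phi^2\le2\lambda\le\sigma$, both $\lambda$ and $\sigma$ are of order $q^{-2}$, and $\Phi$ is of order $q^{-1}$. Finally $q\ge c\sqrt{\ln n}/\ln\ln n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmCont}(d)]
We draw the same graph in $\R^d$. Choose points $a_x$, $x\in V$, within distance $1/4$ of the origin, and points $b_e$, $e\in\mathcal E$, within distance $1/4$ of $(2,0,\dots,0)$, with no four of them coplanar. The segments $[a_x,b_e]$, $x\in e$, have length at most $5/2$ and meet only at common endpoints. Let $\mathcal T$ be their union, and let $\nu$ be the law of a uniform point of a uniformly chosen segment. The chosen segment starts at $a_x$ with a probability between $1/(4n)$ and $4/n$. Our target is $\mu=\nu*\mathcal N(0,\varepsilon^2I)$, with $\varepsilon\le1$ small.

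\emph{The Cheeger constant.} Let $u$ be a test function. The oscillations of $u$ on the segments add up to at most $5kn\,\nu(|\nabla u|)$. The co-area formula on the graph then gives a number $a$ with
\[\frac1n\sum_x|u(a_x)-a|\le\frac1{4kn\Phi}\sum_{\{x,y\}\in\mathcal E}|u(a_x)-u(a_y)|\le Cq\,\nu(|\nabla u|).\]
Hence $\nu(|u-a|)\le Cq\,\nu(|\nabla u|)$. Apply this to $u*\mathcal N(0,\varepsilon^2I)$, and use the dimension-free $L^1$ Poincaré inequality for each Gaussian component. We get $\mu(|u-a|)\le C(q+\varepsilon)\mu(|\nabla u|)$ for some $a$, so $h\ge c/q$.

\emph{The Poincaré constant.} Let $\chi$ be a smooth function equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[\frac32,\infty)$. Given $u:V\to\R$ and $e=\{x,y\}$, define near $[a_x,b_e]$
\[\bar u(z)=u(x)+\tfrac12\big(u(y)-u(x)\big)\chi(z_1).\]
These formulas agree near the common endpoints. After a cut-off away from $\mathcal T$, they define $\bar u\in C_c^\infty(\R^d)$. On the segment we have $|\nabla\bar u|\le C|u(x)-u(y)|$, and $\bar u=u(x)$ on at least a tenth of it. If $u$ is an eigenfunction for the gap of $M$, it follows that $\nu(|\nabla\bar u|^2)\le C\lambda\Var_\nu\bar u$. Since $\mu\to\nu$ weakly as $\varepsilon\to0$, we have $m\le C/q^2$ for small $\varepsilon$.

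\emph{The constant $\sigma$.} Let $u_x=\dist(x,\cdot)$, and put
\[G=\theta^2I,\qquad\theta=120\,q^{-2}\max_{x\in V}|\nabla\bar u_x| .\]
Then $\theta\le C/q^2$ on $\mathcal T$, and $d_G(a_x,a_y)\ge120\,q^{-2}\dist(x,y)$. By Lemma~\ref{lemMinty}(i), the map $a_x\mapsto f(x)$ of Lemma~\ref{lemGraph} extends to a bounded map $\bar f$ such that $(\bar f,G)$ is admissible. On $[a_x,b_e]$ we have $|\bar f-f(x)|^2\le C/q^2$, so $\Var_\nu\bar f\ge c$ for large $q$. By weak convergence, $\sigma(\mu)\le C\sqrt d/q^2$ for small $\varepsilon$.

Altogether $h\ge c\sqrt m$ and $\sigma(\mu)\le C\sqrt d\,h/q$, and $q$ is arbitrarily large.
\end{proof}

\section{Appendix}

\underline{Proof of Lemma \ref{lemMinty}:}
\begin{proof}
Minty \cite{Minty} proves that a $\frac12$-Hölder map from a subset of a metric space to a Hilbert space extends to the whole space with the same constant. For a pseudo-metric, pass to the quotient. Composing with the projection onto a closed ball gives (i).

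For (ii), equip $E\times\{0,1\}$ with the pseudo-metric equal to $\delta(x,y)+ip(x)+jp(y)$ between distinct points $(x,i)$ and $(y,j)$. The map $(x,1)\mapsto f(x)$ satisfies the assumption of (i). Let $\tilde f(x)$ be the value of its extension at $(x,0)$.
\end{proof}

\underline{Proof of Lemma \ref{lemMinimax}:}
\begin{proof}
Otherwise the convex set $\{(\Lambda_i(\nu))_{i\le j}:\nu\in\mathcal C\}$ is disjoint from $(-\eta,\infty)^j$. A separating hyperplane gives weights $\alpha_i\ge0$ of sum one with $\sum\alpha_i\Lambda_i\le-\eta$ on $\mathcal C$. This is impossible, because $\sum\alpha_i\Lambda_i\in\mathcal L$.
\end{proof}

\underline{End of the proof of Lemma \ref{lemFlow}:}
\begin{proof}
Let $\mathcal F$ be a countable uniformly dense subset of $C_c(\R^d)$. Let $\mathcal G$ be a countable set of bounded, continuous, uniformly positive definite fields which contains $I$ and whose uniform closure contains all compactly supported non-negative fields. Enumerate the triples $(f,0,0)$, $(0,\pm f,0)$ and $(0,0,g)$, for $f\in\mathcal F$ and $g\in\mathcal G$. Choose $\nu_j\in\mathcal C$ which satisfies the first $j$ conditions with error at most $1/j$.

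The probability measures $\int o_\omega\nu_j(d\omega)$ converge vaguely to $\mu$, hence weakly. So the laws of $\omega_0$ under $\nu_j$ are tight. Moreover $\int A_Id\nu_j$ is bounded, and the sets $\{|\omega_0|\le R,\ A_I\le R\}$ are compact in $\Omega$. Hence a subsequence converges weakly to some $\nu$.

The functions $o_\omega(f)$ and $|f(\omega_0)-f(\omega_1)|^2$ are bounded and continuous in $\omega$. This gives \eqref{n1}, and \eqref{n3} for $f\in\mathcal F$. By \eqref{n1} the laws of $\omega_0$ and $\omega_1$ are at most $4\mu$, so \eqref{n3} extends to $L^2(\mu)$.

For $g\in\mathcal G$, the functional $A_g$ is lower semi-continuous. Indeed, if $\omega^j\to\omega$ uniformly with bounded $A_g(\omega^j)$, then $g(\omega^j)^{1/2}\dot\omega^j\to g(\omega)^{1/2}\dot\omega$ weakly in $L^2$. So the inequality in \eqref{n2} holds for $g\in\mathcal G$. In particular $\int A_Id\nu<\infty$, and \eqref{n2} follows by uniform approximation.
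\end{proof}

\underline{Proof of Lemma \ref{lemPlane}:}
\begin{proof}
The theorem of \cite{Rab} states that on a connected planar graph with arbitrary edge lengths there is a $1$-Lipschitz real function $u$ with $\sum_{x,y}|u(x)-u(y)|\ge c\sum_{x,y}\dist(x,y)$, the sums running over all vertices. It extends to weighted sums: attach $\lfloor Jw_i\rfloor$ leaves to the vertex $x_i$ by edges of length $1/J$, and let $J\to\infty$ along a subsequence.

Since $G$ is continuous and positive definite, each pair $x_i,x_j$ is joined by a polygonal line of $G$-length at most $2d_G(x_i,x_j)$. The union of these lines, subdivided at their intersections, is a planar graph. We give each edge its $G$-length. The graph distance between $x_i$ and $x_j$ then lies between $d_G(x_i,x_j)$ and $2d_G(x_i,x_j)$. If $u$ is given by the weighted theorem, $u/2$ is $1$-Lipschitz for $d_G$ on the points $x_i$. It extends to $\R^d$ by the formula $\min_i\big(u(x_i)/2+d_G(x_i,\cdot)\big)$.
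\end{proof}

\underline{Proof of Lemma \ref{lemHeat}:}
\begin{proof}
By monotone convergence it is enough to treat $\delta=\min(d_G,R)$ for fixed $R$. Let $(R_s)$ be the semi-group of $Y$. Take a finite partition of $\R^d$ into sets $A_i$ of positive measure, points $z_i\in A_i$, and put $u_i=\delta(z_i,\cdot)$. These functions are bounded and Lipschitz, and $|v\cdot\nabla u_i|\le\sqrt{v\cdot Gv}$ almost everywhere, for all vectors $v$. With $w_i=R_s\mathbf 1_{A_i}$,
\begin{equation}\label{ibp}
\sum_i\mu\big(\mathbf 1_{A_i}(R_tu_i-u_i)\big)=-\int_0^t\mu\Big(\sum_i\nabla w_i\cdot\nabla u_i\Big)ds .
\end{equation}
The left-hand side differs from $\E\,\delta(Y_0,Y_t)$ by at most $2\sum_i\mu(\mathbf 1_{A_i}u_i)$, which is arbitrarily small for a suitable partition.

The reverse Poincaré inequality \cite[Theorem 4.7.2]{BGL} gives $|\nabla R_s\varphi|^2\le c_sR_s(\varphi^2)$ for bounded $\varphi$. Fix a point $x$ and a unit vector $e$, and let $v_i=\nabla w_i(x)/w_i(x)$. The choice $\varphi=\sum_i(e\cdot v_i)\mathbf 1_{A_i}$ yields $\sum_iw_i(x)(e\cdot v_i)^2\le c_s$. In other words $\sum_iw_iv_iv_i^T\preceq c_sI$. Since $\sum_iw_i=1$,
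\[\sum_i|\nabla w_i\cdot\nabla u_i|\le\sum_iw_i\sqrt{v_i\cdot Gv_i}\le\Big(\sum_iw_i\,v_i\cdot Gv_i\Big)^{1/2}\le\sqrt{c_s\tr G}.\]
Inserting this in \eqref{ibp} proves the lemma.
\end{proof}

\end{document}
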